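\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\title{All the Maxima of a Gaussian Random Field\\ and Exact Sequential ($t$-)Spacing Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spacing test of Aza\"is, Dalmao and De Castro uses the law of the maximum of a Gaussian random field given its second maximum to decide whether a signal is present. Inference on several spikes calls for the joint law of the later maxima, which was known for finite dictionaries and for matrices. We obtain this law for an arbitrary compact dictionary in a Euclidean space, with no smoothness or non-degeneracy assumption. The observation has a canonical orthogonal expansion whose coefficients are the successive maxima of the field. Conditionally on the directions selected along the way, their density is a Gaussian times a product of homogeneous log-concave polynomials, on a convex cone. This is a Weyl integration formula for every norm. For the operator norm the product is the Vandermonde determinant. For smooth fields with non-degenerate peaks it is a product of Hessian determinants. The proof rests on mixed Monge--Amp\`ere measures.

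We deduce sequential spacing and $t$-spacing tests with exactly independent uniform $p$-values, and exact confidence intervals at every step and after the Beurling-LASSO. As an application, we test the number of spikes in tensor, super-resolution and neural network models.
\end{abstract}

\section{Introduction}

\subsection{The higher maxima and their joint law}

Let $E$ be a Euclidean space of dimension $m$, let $M$ be a compact metric space and let $\psi:M\to E$ be a continuous feature map. We observe
\begin{equation}\label{e:model}
Y=\mu+\sigma W,\qquad Z(t)=\langle Y,\psi_t\rangle\quad (t\in M),
\end{equation}
where $W$ is standard Gaussian in $E$. The means of interest are sums of a few spikes $a_i\psi_{s_i}$.

For a smooth field of unit variance on a manifold, \citet{ADD24} define a second maximum $\lambda_2$ and a symmetric matrix $\Omega$. They prove that, when $\mu=0$, the density of $\lambda_1=\max Z$ given $(\lambda_2,\Omega)$ is proportional to
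\begin{equation}\label{e:ADD}
\det(\ell\,\mathrm{Id}-\Omega)\,\varphi(\ell/\sigma)\,\1_{\ell>\lambda_2},
\end{equation}
with $\varphi$ the standard Gaussian density. This gives an exact test of $\mu=0$. After a rejection, one wants to know whether a second spike is present, then a third, and how strong they are. For this one needs the later maxima and their joint law.

We show that $Y$ has a canonical expansion
\begin{equation}\label{e:expansion}
Y=\lambda_1u_1+\dots+\lambda_Ku_K,\qquad \lambda_1>\dots>\lambda_K>0,
\end{equation}
with non-zero orthogonal vectors $u_k$. The first two coefficients are the two maxima above, and we call $\lambda_k$ the \emph{$k$-th maximum}. The vectors $u_k$ are determined by a nested sequence of cones, the \emph{flag} of $Y$, which records where the maxima are attained. Our main result, Theorem~\ref{t:main}, says that the density of $(\lambda_1,\dots,\lambda_K)$ given the flag is proportional to
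\begin{equation}\label{e:intro}
\1_{C}(\ell)\ \prod_{k=1}^K J_k(\ell_k,\dots,\ell_K)\ \prod_{k=1}^K\varphi\big(\|u_k\|(\ell_k-\theta_k)/\sigma\big),
\qquad \theta_k:=\frac{\langle\mu,u_k\rangle}{\|u_k\|^2}.
\end{equation}
Here $C$ is an explicit convex cone. Each $J_k$ is a homogeneous polynomial, log-concave on $C$ and free of $(\mu,\sigma)$, and the degrees add up to $m-K$.

For symmetric matrices, \eqref{e:expansion} is the spectral theorem and \eqref{e:intro} comes from the Weyl integration formula, which is usually derived from a group action. Theorem~\ref{t:main} shows that convexity alone produces this structure.

The natural first attempt is a Kac--Rice formula at $k$ points. It requires distinct points, non-degenerate Hessians, and linearly independent values and gradients. These conditions fail at the second step for matrices, and they fail on any $d$-dimensional manifold once $k(d+1)>m$. We use instead the fact that, given the earlier steps, the next maximum is a \emph{convex function} of the part of the data not yet used.

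\subsection{A general framework and the LARS path}

We identify a vector $y\in E$ with the field $y(t):=\langle y,\psi_t\rangle$, and we set $h(y):=\max_{t\in M}y(t)$. The only standing assumption is
\begin{equation}\label{A}
h(y)>0\quad\text{for every }y\neq0. \tag{$\mathbf A$}
\end{equation}
It holds when the dictionary $\psi(M)$ is symmetric and spans $E$. Every norm on $E$ is of this form. After restricting $E$ to the span of the features, \eqref{A} covers the whole kernel regression framework of \citet{ADD24}. It also allows boundaries, non-constant variance and non-smooth features.

For a finite dictionary in general position, the $\lambda_k$ are the knots of the LARS algorithm \citep{EHJT04}. For a continuous dictionary, our path is piecewise linear and never moves a selected point. After the second knot it therefore differs from the Beurling-LASSO path, along which the spikes slide. That estimator is treated in Section~\ref{s:fit}.

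\subsection{Contributions and outline}

\subsubsection*{Main contributions.}
\begin{itemize}
\item[(C1)] \textbf{All the maxima.} We construct \eqref{e:expansion} for every dictionary and describe the selection event (Lemmas~\ref{l:expansion} and~\ref{l:chamber}).
\item[(C2)] \textbf{Their joint law.} We prove \eqref{e:intro}, for the whole path or for its first $q$ steps (Theorem~\ref{t:main}). The weights are computable determinants for analytic dictionaries and at non-degenerate peaks (Proposition~\ref{p:det}).
\item[(C3)] \textbf{Sequential tests.} We obtain independent uniform $p$-values along the path, with known or unknown variance, and a dimension-free bound on the effect of any leftover signal (Theorems~\ref{t:known} and~\ref{t:unknown}).
\item[(C4)] \textbf{Applications.} We give the exact conditional law after the Beurling-LASSO (Corollary~\ref{c:fit}) and a consistent test for the number of spikes (Theorem~\ref{t:spikes}).
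\end{itemize}
The scope has three limits. The space $E$ is finite-dimensional, whereas \eqref{e:ADD} also holds for infinite Karhunen--Lo\`eve expansions. Global maxima are assumed to be computed exactly. Finally, the exact statements concern hypotheses selected from the data. For the fixed hypothesis ``at most $r$ spikes'', the level is reached in the limit $\sigma\to0$.

\subsubsection*{Outline.} Section~\ref{s:maxima} defines the maxima and states their law. Sections~\ref{s:known} and~\ref{s:unknown} build the tests, and Section~\ref{s:examples} treats examples. The longer proofs are in the appendices.

\subsection{Related works}

Exact tests based on the first knot, with a determinant weight, come from \citet{TLT16}, \citet{ADM20} and \citet{ADD24}. The power of the $t$-spacing test against one tensor spike is studied by \citet{ADD26}. For finite dictionaries, later knots are handled by the polyhedral lemma \citep{LSST16,TTLT16}. \citet{AD22} give their joint law under an irrepresentability condition, and that law is \eqref{e:intro} with all $J_k=1$. \citet{CTT17} treat later singular values of a matrix, starting from the Wishart density. These last two papers are the closest to Theorem~\ref{t:main}. We know of no joint law for other curved dictionaries, such as tensors or trigonometric polynomials.

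\citet{THPMBT16} identify the curvature Jacobian that appears after a convex program and compute it for the group LASSO. The use of nested conditionings to get independent $p$-values is due to \citet{FTTT15}. Testing a fit conditionally on an estimator is the idea behind approximate co-sufficient sampling \citep{BJ22}.

Our expansion is a curved version of the dissection of a polytope along flags of faces \citep{Rog58}. It is also related to the spectral decompositions of \citet{BGMEC16} and \citet{BBCN21}, which use a gradient flow and are orthogonal under extra conditions on the norm. \citet{CD10} proved that Lebesgue measure has absolutely continuous conditional measures on the faces of a convex function. We need the shape of these conditional densities, in the spirit of the one-dimensional needles of \citet{Kla17}. We get it from a real version of an inequality of \citet{Kol03} and \citet{Din09} for mixed Monge--Amp\`ere measures. The smooth case goes back to \citet{CL57}.

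\section{The successive maxima of a Gaussian random field}\label{s:maxima}

\subsection{The cells of a convex function}

Let $f$ be a finite convex function on an open convex set $U$. A \emph{cell} of $f$ is a maximal relatively open convex subset of $U$ on which $f$ is affine. Cells are the projections of the relative interiors of those faces of the epigraph that lie in the graph. They form a partition of $U$. Two distinct points share a cell if and only if they lie in an open segment on which $f$ is affine \citep[Theorem~18.2]{Roc70}.

The cells of $h$ are convex cones, and $\{0\}$ is one of them by \eqref{A}. Any other cell $F$ is open in $L=\Span F$. On it $h=\langle v,\cdot\rangle$ for a unique $v\in L\setminus\{0\}$.

\begin{lemma}\label{l:cells}
With this notation, $\overline F=\{y\in L: h(y)\le\langle v,y\rangle\}$. If a cell $F'$ meets $\overline F\setminus F$, then $F'\subset\overline F\setminus F$ and $F\cap\Span F'=\emptyset$.
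\end{lemma}

\begin{proof}
By convexity $h\geq\langle v,\cdot\rangle$ on $L$. So the set in the first claim is closed and convex, contains $F$, and $h$ is linear on it. Its interior in $L$ equals $F$ by maximality, which proves the claim.

The set $\overline F$ is the projection of a face of the epigraph. A relatively open convex subset of the epigraph that meets a face lies in that face \citep[Theorem~18.1]{Roc70}. Hence $F'\subset\overline F$, and $F'$ is disjoint from $F$. If $y\in F\cap\Span F'$ and $y'\in F'$, then $y'+\varepsilon(y-y')\in F\cap F'$ for small $\varepsilon>0$, which is impossible.
\end{proof}

\subsection{Successive maxima and their flag}

Start from $R_1:=Y$ and $\eta_0:=0$. As long as $R_k\neq0$, define the following objects.

\medskip\noindent
\textbf{The $k$-th maximum} is $\lambda_k:=h(R_k)$. Let $F_k$ be the cell of $R_k$, with span $L_k$ and slope $v_k$.

\medskip\noindent
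\textbf{The $k$-th direction} is $\eta_k:=v_k/\|v_k\|^2$. We put $u_k:=\eta_k-\eta_{k-1}$.

\medskip\noindent
\textbf{The next residual} is $R_{k+1}:=R_k-\delta_k\eta_k$, where $\delta_k:=\sup\{\delta:R_k-\delta\eta_k\in F_k\}$.

\medskip\noindent
In words, we lower all the current peaks at unit speed, along the shortest vector that keeps them in place, until the cell changes. Inside $F_k$ we have $h(R_k-\delta\eta_k)=\lambda_k-\delta$. Therefore $0<\delta_k\le\lambda_k$ and $h(R_{k+1})=\lambda_k-\delta_k$. By Lemma~\ref{l:cells}, $L_{k+1}$ is a proper subspace of $L_k$. So $R_{K+1}=0$ for some $K\le m$, and we set $\lambda_{K+1}:=0$ and $F_{K+1}:=\{0\}$.

The \emph{flag} of length $q\le K$ is $\Phi_q:=(F_1,\dots,F_q)$. It determines $u_1,\dots,u_q$ and the spaces
\[
N_0:=E,\qquad N_k:=L_k\cap\eta_k^\perp\quad(1\le k\le q).
\]
Let $\Pi_k$ be the orthogonal projection onto $N_k$. The vector $z_k:=\Pi_kY$ is the part of the data not yet used after $k$ steps.

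\begin{lemma}\label{l:expansion}
The vectors $u_k$ are non-zero and orthogonal, and \eqref{e:expansion} holds. Moreover $\R u_k\oplus N_k\subset N_{k-1}$, the sum being orthogonal, and
\begin{gather}
z_k=\sum_{j>k}\lambda_ju_j,\qquad R_k=\lambda_k\eta_k+z_k,\qquad R_{k+1}=\lambda_{k+1}\eta_k+z_k,\label{e:resid}\\
\lambda_{k+1}=\sup\Big\{\frac{z_k(t)}{1-\eta_k(t)}\ :\ t\in M,\ \eta_k(t)<1\Big\}.\label{e:nextmax}
\end{gather}
\end{lemma}

\begin{proof}
Let $j\ge k$. Both $\langle v_k,\cdot\rangle$ and $\langle v_j,\cdot\rangle$ equal $h$ on $F_j\subset\overline{F_k}$, so they agree on $L_j$. It follows that $N_j\subset N_k$ and that $\langle v_k,\eta_j\rangle=1$, that is, $\langle\eta_k,\eta_j\rangle=\|\eta_k\|^2$. Hence $u_j\in N_k$ for $j>k$. For $i\le k$ we have $\eta_i\perp N_i\supset N_k$, so $u_i\perp N_k$. This gives the orthogonality claims.

Clearly $u_1\ne0$. If $u_{k+1}=0$, then $R_k=R_{k+1}+\delta_k\eta_{k+1}$ lies in $F_k\cap L_{k+1}$, against Lemma~\ref{l:cells}. Summing $R_k=\sum_{j\ge k}(\lambda_j-\lambda_{j+1})\eta_j$ by parts gives \eqref{e:expansion} and \eqref{e:resid}.

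Finally, $\lambda_{k+1}$ is the lower end of the interval $\{\ell:\ell\eta_k+z_k\in\overline{F_k}\}$. By Lemma~\ref{l:cells} this interval is cut out by the inequalities $z_k(t)\le\ell\,(1-\eta_k(t))$, $t\in M$. This proves \eqref{e:nextmax}.
\end{proof}

Formula \eqref{e:nextmax} extends the definition of the second maximum to all steps. Now fix a value of $\Phi_q$. Its \emph{chamber} $C_q$ is the set of all $y\in E$ whose flag starts with $\Phi_q$. Put
\[
V_q:=\Span(u_1,\dots,u_q)\oplus N_q,\qquad U_q:=\Pi_qF_q,\qquad
h_{q+1}(z):=\inf\{\ell:\ell\eta_q+z\in F_q\}\quad(z\in U_q).
\]
The set $U_q$ is an open convex cone of $N_q$. The function $h_{q+1}$ is non-negative, convex and positively homogeneous. For $q=0$ we take $C_0=V_0=U_0=E$ and $h_1=h$.

\begin{lemma}\label{l:chamber}
\begin{itemize}
\item[$(i)$] The chamber $C_q$ is an open convex cone of $V_q$. It consists of the vectors $\sum_{k\le q}\ell_ku_k+z$, with $z\in N_q$, such that
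\begin{equation}\label{e:chamber}
\ell_1>\dots>\ell_q\qquad\text{and}\qquad \ell_k\eta_k+\sum_{k<j\le q}\ell_ju_j+z\in F_k\quad\text{for all }k\le q .
\end{equation}
\item[$(ii)$] On $C_q$ one has $\lambda_{q+1}=h_{q+1}(z_q)$, and the cell of $h_{q+1}$ containing $z_q$ is $\Pi_qF_{q+1}$. This cell and $F_{q+1}$ determine each other.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The conditions are necessary by Lemma~\ref{l:expansion}. Conversely, let $y_k$ be the vector displayed in \eqref{e:chamber}, so that $y_1=y$. For $k<q$, the vector $y_{k+1}=y_k-(\ell_k-\ell_{k+1})\eta_k$ lies in $F_{k+1}\subset\overline{F_k}\setminus F_k$. By convexity it is the point where the half-line from $y_k$ in direction $-\eta_k$ leaves $F_k$. So $y_1,\dots,y_q$ are the residuals of $y$, and $y\in C_q$. The conditions \eqref{e:chamber} are open, convex and invariant under positive scaling.

$(ii)$ The case $q=0$ is trivial. For $q\geq1$ let $\iota(z):=h_{q+1}(z)\eta_q+z\in\overline{F_q}\setminus F_q$. By construction $R_{q+1}=\iota(z_q)$. If $h_{q+1}$ is affine on an open segment, then $\iota$ maps it to an open segment of $\overline{F_q}$, where $h$ is linear. So $\iota$ maps the cell of $z_q$ into $F_{q+1}$.

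Conversely, let $y'\in F_{q+1}$. Write $y'=aR_{q+1}+(1-a)y''$ with $a\in(0,1]$ and $y''\in F_{q+1}\subset\overline{F_q}$. For small $\varepsilon>0$ we have $R_{q+1}+\varepsilon\eta_q\in F_q$, hence $y'+a\varepsilon\eta_q\in F_q$. Since $y'\notin F_q$, it follows that $\Pi_qy'\in U_q$, $\iota(\Pi_qy')=y'$ and $h_{q+1}(\Pi_qy')=h(y')$. Thus $h_{q+1}$ is affine on the relatively open convex set $\Pi_qF_{q+1}$, which therefore lies in the cell of $z_q$.
\end{proof}

\subsection{The conditional distribution of the maxima}

By Lemma~\ref{l:chamber}, each step conditions on the cell of a convex function. We have no control on the regularity of that function. The next result, proved in Appendix~\ref{a:cells}, needs none. Integrals over a cell are taken with respect to Lebesgue measure on its affine hull. When $e=0$, ``$J^{1/e}$ is concave'' means that $J$ is constant.

\begin{proposition}\label{p:cells}
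Let $f$ be a finite convex function on an open convex set $U\subset\R^n$. There exist a probability measure $\pi$ on the cells of $f$ and functions $J_F$ such that
\begin{equation}\label{e:disint}
\int_U\chi(y)\dd y=\int\pi(\mathrm dF)\int_F\chi(y)J_F(y)\dd y\qquad\text{for all Borel }\chi\ge0 .
\end{equation}
For $\pi$-almost every $F$, with $e:=n-\dim F$, the function $J_F$ is a polynomial of degree at most $e$. It is positive on $F$, and $J_F^{1/e}$ is concave on $F$. If $U$ is a cone and $f$ is positively homogeneous, then $J_F$ is homogeneous of degree $e$.
\end{proposition}

Set $d_k:=\dim N_{k-1}-\dim N_k-1$. Here is our main result. Its proof is in Appendix~\ref{a:main}.

\begin{theorem}\label{t:main}
Assume \eqref{A}, let $Y$ have any Lebesgue density $p$ on $E$, and let $q\ge1$. Almost surely on $\{K\ge q\}$, the law of $Y$ given $\Phi_q$ has a density on $V_q$ proportional to $\Delta_q\,p$, where
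\begin{equation}\label{e:weyl}
\Delta_q(y):=\1_{C_q}(y)\prod_{k=1}^qJ_k(\Pi_{k-1}y).
\end{equation}
Each $J_k$ is a homogeneous polynomial of degree $d_k$ on $\R u_k\oplus N_k$. It depends on $\Phi_k$ only, and not on $p$. On $\Pi_{k-1}F_k$ it is positive and $J_k^{1/d_k}$ is concave.

In particular, in the model \eqref{e:model}, the density of $(\lambda_1,\dots,\lambda_q)$ given $(\Phi_q,z_q)$ is log-concave and proportional to
\begin{equation}\label{e:law}
\Delta_q\Big(\sum_{k\le q}\ell_ku_k+z_q\Big)\prod_{k=1}^q\varphi\big(\|u_k\|(\ell_k-\theta_k)/\sigma\big).
\end{equation}
\end{theorem}

Almost surely, $K=q$ exactly when $N_q=\{0\}$. On this event \eqref{e:law} is \eqref{e:intro}.

We now identify the weights. A set is called \emph{definable} if it belongs to a fixed o-minimal structure on the real field \citep{DM96}. Semialgebraic sets are definable, and so is $\psi(M)$ for a real analytic $\psi$ on a compact analytic manifold.

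Suppose that $\psi$ is $\mathcal C^2$ and that $M$ is a $d$-dimensional Riemannian manifold without boundary. We call the first $q$ steps \emph{regular} if there are points $t_1,\dots,t_q$ with two properties. First, for each $k\le q$ the field $R_k(\cdot)$ is maximal exactly at $t_1,\dots,t_k$, with non-degenerate Hessians. Second, the $q(d+1)$ vectors $\psi_{t_i},\partial_1\psi_{t_i},\dots,\partial_d\psi_{t_i}$ are linearly independent. The next result is proved in Appendix~\ref{a:det}.

\begin{proposition}\label{p:det}
The following holds almost surely, for $k\le q\le K$.
\begin{itemize}
\item[$(i)$] If $\psi(M)$ is definable, then $J_k\propto\det A_k$, where $A_k(z)$ is a symmetric $d_k\times d_k$ matrix, linear in $z\in\R u_k\oplus N_k$. For $z$ near $z_{k-1}$, it is the inverse of $\nabla^2h_k(z)$ on the range of this Hessian.
\item[$(ii)$] Suppose the first $q$ steps are regular. Then $N_k$ is the space of fields whose values and gradients vanish at $t_1,\dots,t_k$. The vector $\eta_k$ is the shortest one with value $1$ and zero gradient at these points. Moreover $d_k=d$ and
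\[
J_k(\ell u_k+z)\ \propto\ \det\big(-\nabla^2(\ell\eta_k+z)(t_k)\big)\qquad(\ell\in\R,\ z\in N_k).
\]
\end{itemize}
\end{proposition}

\begin{remark}
In the regression framework of \citet{ADD24}, the first step is almost surely regular, because $h$ is almost everywhere differentiable and by Sard's theorem. There $\eta_1=\psi_{t_1}$, so \eqref{e:nextmax} is their second maximum and $J_1\propto\det(\ell\,\mathrm{Id}-\Omega)$. For $q=1$ and $\mu=0$, \eqref{e:law} reduces to \eqref{e:ADD}.
\end{remark}

\begin{remark}\label{r:irr}
At regular steps, $\eta_k$ is the vanishing derivative pre-certificate of \citet{DP15}. Suppose that $\eta_k\in F_k$ for all $k\le q$, which is an irrepresentability condition. Since $F_k+\overline{F_k}\subset F_k$, the constraints in \eqref{e:law} then reduce to $\ell_1>\dots>\ell_q>\lambda_{q+1}$. Theorem~\ref{t:main} does not need this condition.
\end{remark}

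\section{Sequential spacing tests with known variance}\label{s:known}

\subsection{Testing framework}

Fix a horizon $q$ and work on $\{K\geq q\}$. For $0\le r<q$, the hypothesis that the first $r$ steps have captured the whole signal is
\[
\mathbb H_r:\qquad \Pi_r\mu=0 .
\]
It depends on the data through $\Phi_r$, and $\mathbb H_0$ is the global null. With a continuous dictionary a selected point is not expected to hit a true spike exactly, so we also need to control small violations of $\mathbb H_r$. These are of second order in the localisation error. Indeed, if the first $r$ steps are regular and $\mu=\sum_ia_i\psi_{s_i}$, then Proposition~\ref{p:det}$(ii)$ and Taylor's formula give
\begin{equation}\label{e:second}
\|\Pi_r\mu\|\le c_\psi\sum_i|a_i|\dist\big(s_i,\{t_1,\dots,t_r\}\big)^2 .
\end{equation}

\begin{lemma}\label{l:tilt}
Let $\Delta\geq0$ be a log-concave function on a Euclidean space, not almost everywhere zero. Let $Q_b$ be the law with density proportional to $\Delta(z)e^{-\|z-b\|^2/2\sigma^2}$. Then the total variation distance between $Q_b$ and $Q_0$ is at most $\|b\|/(2\sigma)$.
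\end{lemma}

\begin{proof}
Let $\Lambda(s):=\log\int e^{s\langle b,z\rangle/\sigma^2}Q_0(\mathrm dz)$. Then $\Lambda''(s)$ is the variance of $\langle b,z\rangle/\sigma^2$ under $Q_{sb}$. It is at most $\|b\|^2/\sigma^2$ by the variance inequality of \citet{BL76}. The relative entropy of $Q_b$ with respect to $Q_0$ equals $\int_0^1s\Lambda''(s)\dd s\le\|b\|^2/(2\sigma^2)$. Pinsker's inequality concludes.
\end{proof}

\subsection{Sequential spacing tests}

For $k\le q$ define
\[
G_k(\ell):=\int_{\ell_k\ge\ell}\Delta_q\Big(\sum_{j<k}\lambda_ju_j+\sum_{j=k}^q\ell_ju_j+z_q\Big)\prod_{j=k}^q\varphi\big(\|u_j\|\ell_j/\sigma\big)\dd\ell_k\cdots\mathrm d\ell_q,
\qquad \mathbf S_k:=\frac{G_k(\lambda_k)}{G_k(0)} .
\]

\begin{theorem}\label{t:known}
Assume \eqref{A}, let $r<q$, and condition on $(\Phi_q,\lambda_1,\dots,\lambda_r)$.
\begin{itemize}
\item[$(i)$] Under $\mathbb H_r$, the variables $\mathbf S_{r+1},\dots,\mathbf S_q$ are independent and uniform on $(0,1)$.
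\item[$(ii)$] For any $\mu$, their joint law is within $\|\Pi_r\mu\|/(2\sigma)$ of the uniform law in total variation.
\item[$(iii)$] For any $\mu$, they are exactly independent and uniform if $\ell_j$ is replaced by $\ell_j-\theta_j$ in the Gaussian factors of $G_k$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal G_k$ be generated by $(\Phi_q,z_q,\lambda_1,\dots,\lambda_{k-1})$. By \eqref{e:law}, the statistic in $(iii)$ is the survival function of $\lambda_k$ given $\mathcal G_k$, evaluated at $\lambda_k$. That function is continuous, so the statistic is uniform given $\mathcal G_k$. It is also $\mathcal G_{k+1}$-measurable, which gives $(iii)$. Under $\mathbb H_r$ we have $\theta_j=0$ for $j>r$, since $u_j\in N_r$. This gives $(i)$.

Given $(\Phi_q,\lambda_1,\dots,\lambda_r)$, the statistics are fixed functions of $z_r$. By Theorem~\ref{t:main}, $z_r$ has a law $Q_b$ on $V_q\cap N_r$ as in Lemma~\ref{l:tilt}, where $b$ is the projection of $\mu$ onto this space. Under $Q_0$ the argument above applies. Since $\|b\|\le\|\Pi_r\mu\|$, we get $(ii)$.
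\end{proof}

\begin{remark}\label{r:ci}
Inverting $(iii)$ with $r=0$ gives exact confidence regions for $(\theta_1,\dots,\theta_q)$. For a single $\theta_k$, condition on the other $\lambda_j$ as well. Then \eqref{e:law} is a one-dimensional exponential family in $\theta_k$, and its survival function yields an exact confidence interval for every $\mu$.
\end{remark}

\section{The unknown variance case}\label{s:unknown}

Suppose that $\kappa:=\dim N_q\ge1$, so that $z_q$ can serve to estimate the noise. Write $\omega:=z_q/\|z_q\|$. For $k\le q$ consider the half-sphere
\[
\Sigma_k:=\Big\{z=\sum_{j=k}^q\ell_ju_j+\rho\,\omega\ :\ \rho>0,\ \|z\|=\|z_{k-1}\|\Big\}.
\]
Integrating against its surface measure, set
\[
H_k(\ell):=\int_{\Sigma_k}\1_{\ell_k\ge\ell}\ \rho^{\kappa-1}\,\Delta_q\Big(\sum_{j<k}\lambda_ju_j+z\Big)\dd z,
\qquad\mathbf T_k:=\frac{H_k(\lambda_k)}{H_k(0)} .
\]
These statistics do not involve $\sigma$.

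\begin{theorem}\label{t:unknown}
Assume \eqref{A}. On $\{K\ge q,\ \kappa\ge1\}$, statements $(i)$ and $(ii)$ of Theorem~\ref{t:known} hold for $\mathbf T_{r+1},\dots,\mathbf T_q$, whatever $\sigma>0$.
\end{theorem}

\begin{proof}
Assume $\mathbb H_r$ and let $k>r$. Use polar coordinates on $N_q$ in Theorem~\ref{t:main}. Given $(\Phi_q,\omega,\lambda_1,\dots,\lambda_{k-1})$, the vector $z_{k-1}$ lies in the half-space $\rho>0$ of $\Span(u_k,\dots,u_q,\omega)$, with density proportional to
\[
\rho^{\kappa-1}\,\Delta_q\Big(\sum_{j<k}\lambda_ju_j+z\Big)\,e^{-\|z\|^2/2\sigma^2}.
\]
Condition also on $\|Y\|^2=\sum_{j<k}\lambda_j^2\|u_j\|^2+\|z_{k-1}\|^2$. The Gaussian factor becomes constant, and $H_k(\cdot)/H_k(0)$ is the survival function of $\lambda_k$. It is continuous, since the sets $\{\ell_k=\text{constant}\}$ are null in $\Sigma_k$.

So $\mathbf T_k$ is uniform given the $\sigma$-field $\mathcal G_k'$ generated by $(\Phi_q,\omega,\|Y\|,\lambda_1,\dots,\lambda_{k-1})$, and it is $\mathcal G'_{k+1}$-measurable. This proves $(i)$. Statement $(ii)$ follows from Lemma~\ref{l:tilt} as before.
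\end{proof}

\begin{remark}
Take $q=1$ for a smooth field of unit variance, and use the variable $x=\sqrt\kappa\,\ell_1/\rho$. The integrand becomes $\det(x\,\mathrm{Id}-\Omega/\hat\sigma)(1+x^2/\kappa)^{-m/2}$, with $\hat\sigma^2=\|z_1\|^2/\kappa$. Hence $\mathbf T_1$ is the $t$-spacing statistic of \citet{ADD24}.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{Computing the tests}

A regular step costs one linear interpolation, to get $\eta_k$ and $z_k$, and one maximisation \eqref{e:nextmax}. For instance, take a smooth field of unit variance whose first two steps are regular, and let $q=2$. Put
\begin{gather*}
D(\ell):=\det\big(-\nabla^2(\lambda_1u_1+\ell u_2+z_2)(t_1)\big)\,\det\big(-\nabla^2(\ell\eta_2+z_2)(t_2)\big),\\
\lambda^+:=\min\Big(\lambda_1,\ \inf_{\eta_2(t)>1}\frac{z_2(t)}{1-\eta_2(t)}\Big).
\end{gather*}
Here $\eta_1\in F_1$, so \eqref{e:chamber} confines $\lambda_2$ to $(\lambda_3,\lambda^+)$. The $p$-value for a second spike is
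\[
\mathbf S_2=\frac{\int_{\lambda_2}^{\lambda^+}D(\ell)\,\varphi(\|u_2\|\ell/\sigma)\dd\ell}{\int_{\lambda_3}^{\lambda^+}D(\ell)\,\varphi(\|u_2\|\ell/\sigma)\dd\ell}.
\]
The first factor of $D$ is the interaction between the two peaks. It is lost if one simply reruns the spacing test on the residual.

\subsection{Finite designs and matrices}

If $M$ is finite, each $h_k$ has finitely many cells. So almost surely $d_k=0$ and $J_k=1$. Together with Remark~\ref{r:irr}, this gives the joint law of \citet{AD22}.

Now let $E$ be the space of symmetric matrices, with features $\pm tt^\top$, $\|t\|=1$. Then $h$ is the operator norm. Write $Y=\sum_k\varepsilon_k\lambda_kt_kt_k^\top$, with signs $\varepsilon_k$ and $\lambda_1>\lambda_2>\dots>0$. The cell $F_k$ consists of the matrices $\ell\sum_{i\le k}\varepsilon_it_it_i^\top+z$, where $z$ acts on $\{t_1,\dots,t_k\}^\perp$ and has norm less than $\ell$. Thus $u_k=\varepsilon_kt_kt_k^\top$, and $h_{k+1}$ is the operator norm in a smaller dimension. Applying Proposition~\ref{p:det}$(ii)$ to the first step of each smaller problem, we get
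\[
\prod_kJ_k\propto\prod_{k<j}|\varepsilon_k\ell_k-\varepsilon_j\ell_j| ,
\]
the Vandermonde determinant.

\subsection{Multi-spiked tensor PCA}

Let $\psi_t=t^{\otimes p}$ on the unit sphere, with $p\ge3$ odd. Let $\mu=\sum_{i\le r}a_ix_i^{\otimes p}$, with orthonormal $x_i$ and $a_1>\dots>a_r>0$. The residuals of $\mu$ itself are $\sum_i\min(a_i,a_k)x_i^{\otimes p}$. Its $r$ steps are regular, with $t_k=x_k$.

Apply the implicit function theorem to formula \eqref{e:local} below, one step at a time. For $Y$ near $\mu$, the first $r$ steps remain regular and the $t_k$ are smooth in $Y$. By \eqref{e:second}, $\|\Pi_r\mu\|\le c\|Y-\mu\|^2$ near $\mu$. Away from $\mu$ the same bound follows from $\|\Pi_r\mu\|\le\|\mu\|$, for a larger $c$. So the error in Theorems~\ref{t:known}$(ii)$ and~\ref{t:unknown} has expectation $O(\sigma)$. Once the $r$ spikes have been found, the remaining $p$-values are independent and uniform up to this error.

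\subsection{The Beurling-LASSO and other least squares fits}\label{s:fit}

Let $\cN\subset E$ be any non-empty closed set. For $x\in\cN$, let $\mathcal V(x)$ be the set of $w$ such that $x$ is a nearest point of $\cN$ to $x+w$. It is closed and convex, and it contains $0$. Let $\mathcal L(x)$ be its span. Let $\hat y$ be the nearest point of $\cN$ to $Y$, which is almost surely unique. Write $\hat w:=Y-\hat y$, and let $b$ be the projection of $\mu-\hat y$ onto $\mathcal L(\hat y)$.

\begin{corollary}\label{c:fit}
Given $\hat y$, the vector $\hat w$ has a density on $\mathcal L(\hat y)$ proportional to
\begin{equation}\label{e:fit}
\1_{\mathcal V(\hat y)}(w)\,J_0(w)\,e^{-\|w-b\|^2/2\sigma^2}.
\end{equation}
Here $J_0$ is a polynomial of degree at most $d_0:=m-\dim\mathcal L(\hat y)$, free of $(\mu,\sigma)$, and $J_0^{1/d_0}$ is concave on $\mathcal V(\hat y)$.
\end{corollary}

\begin{proof}
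The function $f(y):=\max_{x\in\cN}\{\langle y,x\rangle-\|x\|^2/2\}$ is finite and convex. Where it is differentiable, its gradient is the unique nearest point. It equals $\langle y,x\rangle-\|x\|^2/2$ exactly on $x+\mathcal V(x)$. By Step~1 of Appendix~\ref{a:cells}, the cell of $Y$ is almost surely the relative interior of $\hat y+\mathcal V(\hat y)$. Now apply Proposition~\ref{p:cells}.
\end{proof}

For a symmetric dictionary, the Beurling-LASSO minimises $\frac12\|Y-\int\psi\dd\nu\|^2+\tau|\nu|(M)$ over signed measures $\nu$. By convex duality its fitted value is $\hat w$, for $\cN=\{h\le\tau\}$. The set $\mathcal V(\hat y)$ is the cone generated by the active features $\{\psi_t:\hat y(t)=\tau\}$. As in Remark~\ref{r:ci}, \eqref{e:fit} gives an exact confidence interval for $\langle\mu,v\rangle$, for any $v\neq0$ chosen from $\hat y$ in the span of these features.

\subsection{The number of spikes}

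When spikes interfere, as in super-resolution, greedy locations are biased. It is then better to fit $r$ spikes jointly and to examine the maxima of the residual. Let $\cN_r$ be the closure of the set of sums of $r$ spikes. It is definable when $\psi(M)$ is, as for tensors, super-resolution and two-layer networks with analytic features.

Let $\cN$ be a closed Lebesgue-null set, for instance $\cN_r$, so that $\hat w\neq0$ almost surely. Expand $\hat w$ in the space $\mathcal L(\hat y)$, using the restriction of $h$, which satisfies \eqref{A}. Theorem~\ref{t:main} applies to the density \eqref{e:fit}. Using the complete flag of $\hat w$, define
\[
\mathbf P:=\frac{\int_{V_K}\1_{h(w)\ge h(\hat w)}\,(\1_{\mathcal V(\hat y)}J_0\Delta_K)(w)\,e^{-\|w\|^2/2\sigma^2}\dd w}{\int_{V_K}(\1_{\mathcal V(\hat y)}J_0\Delta_K)(w)\,e^{-\|w\|^2/2\sigma^2}\dd w}.
\]
For rectangular matrices this is the integrated conditional singular value test of \citet{CTT17}. The next result is proved in Appendix~\ref{a:spikes}.

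\begin{theorem}\label{t:spikes}
Assume \eqref{A} and $\|\psi_t\|\le1$ for all $t$.
\begin{itemize}
\item[$(i)$] For all $\mu$, $\sigma$ and $\alpha\in(0,1)$, one has $|\P(\mathbf P\le\alpha)-\alpha|\le\E\|b\|/(2\sigma)$.
\item[$(ii)$] If $\cN$ is definable, this bound tends to $0$ as $\sigma\to0$, for every $\mu\in\cN$.
\item[$(iii)$] Almost surely $\mathbf P\le\overline F_m(h(\hat w)/\sigma)$, where $\overline F_m$ is the survival function of the $\chi_m$ law. In particular, if $\mu\notin\cN$ then $\mathbf P\to0$ in probability as $\sigma\to0$.
\end{itemize}
\end{theorem}

Statement $(ii)$ is pointwise in $\mu$. It covers the singular points of $\cN_r$, where spikes vanish or collide and where the usual $\chi^2$ calibration can fail \citep{Drt09}. Let $r_0$ be the least $r$ with $\mu\in\cN_r$, and suppose that $\cN_{r_0}$ is null and definable. Let $\hat r$ be the first $r$ that is not rejected at level $\alpha$. Then $\P(\hat r<r_0)\to0$ and $\P(\hat r=r_0)\to1-\alpha$.

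\appendix

\section{Monge--Amp\`ere measures}\label{a:MA}

The Monge--Amp\`ere measure of a finite convex function $w$ on an open convex subset of $\R^e$ is $\MA(w)(A):=\mathrm{Leb}\big(\bigcup_{g\in A}\partial w(g)\big)$. It is a Radon measure, with density $\det\nabla^2w$ when $w$ is smooth. We use two classical facts \citep[Sections~1.2 and~1.6]{Gut01}. Weak convergence is tested against continuous functions with compact support.

\begin{itemize}
\item[(M1)] If $w_N\to w$ locally uniformly, then $\MA(w_N)\to\MA(w)$ weakly.
\item[(M2)] Fix an open ball and continuous boundary values. Each finite Borel measure on the ball is the Monge--Amp\`ere measure of a unique convex function, continuous up to the boundary, with these values. If measures of bounded mass converge weakly, the solutions converge locally uniformly to the solution for the limit.
\end{itemize}

\begin{lemma}\label{l:MA}
Let $w_0,\dots,w_j$ be finite convex functions on $\R^e$, with $e,j\ge1$.
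\begin{itemize}
\item[$(i)$] There are non-negative Radon measures $\nu_{\mathbf i}$, indexed by the multi-indices of length $|\mathbf i|=e$, such that $\MA(\sum_i\beta_iw_i)=\sum_{\mathbf i}\beta^{\mathbf i}\nu_{\mathbf i}$ for all $\beta\in[0,\infty)^{j+1}$.
\item[$(ii)$] If $\MA(w_0)=a_0\nu$ and $\MA(w_1)=a_1\nu$ for a Radon measure $\nu$, then
\[
\MA(w_0+w_1)\ge\big(a_0^{1/e}+a_1^{1/e}\big)^e\,\nu .
\]
\end{itemize}
\end{lemma}

Part $(i)$ is the standard definition of mixed Monge--Amp\`ere measures. Part $(ii)$ is the real form of the Ko{\l}odziej--Dinew inequality. It is essential here that $\nu$ may be singular, so we include a proof.

\begin{proof}
$(i)$ For smooth functions, expand $\det(\sum_i\beta_i\nabla^2w_i)$. The coefficients are positive multiples of mixed discriminants of positive semidefinite matrices, so they are non-negative. In general, mollify and use (M1). The coefficients converge, because they are fixed linear combinations of finitely many values of the polynomial.

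$(ii)$ Let $\Psi(a_0,a_1):=(a_0^{1/e}+a_1^{1/e})^e$. This function is concave and positively homogeneous. Split an open ball into finitely many Borel sets $Q$ of diameter at most $1/N$, and pick $g_Q\in Q$. For $i=0,1$, let $w_{i,N}$ be the convex function with the boundary values of $w_i$ and with Monge--Amp\`ere measure $\sum_Q\MA(w_i)(Q)\,\delta_{g_Q}$. By (M2), $w_{i,N}\to w_i$ locally uniformly.

The subdifferential of $w_{0,N}+w_{1,N}$ at $g_Q$ is the Minkowski sum of the two subdifferentials. The Brunn--Minkowski inequality and then Jensen's inequality give
\[
\MA(w_{0,N}+w_{1,N})(\{g_Q\})\ \ge\ \Psi\Big(\int_Qa_0\dd\nu,\int_Qa_1\dd\nu\Big)\ \ge\ \int_Q\Psi(a_0,a_1)\dd\nu .
\]
Test against a non-negative continuous function with compact support in the ball, and let $N\to\infty$ using (M1).
\end{proof}

\section{Proof of Proposition~\ref{p:cells}}\label{a:cells}

\textbf{Step 1: good cells.} For $\xi\in\R^n$, the contact set $T(\xi):=\{y\in U:\xi\in\partial f(y)\}$ is the projection of a face of the epigraph. So its relative interior is a cell. If $y$ is in this cell and $y'\in T(\xi)$, then $\partial f(y)\subset\partial f(y')$. Hence, if $f$ is differentiable at one point of $T(\xi)$, it is differentiable on the whole cell. We then call the cell \emph{good}. A good cell is the relative interior of the convex set $\{\nabla f=\xi\}$, and we label it by $\xi$.

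\citet{CD10} prove that, for a finite convex function on $\R^n$, the conditional measures of Lebesgue measure on the sets $\{\nabla f=\xi\}$ are equivalent to the Hausdorff measures of the corresponding dimensions. In particular, almost every $y$ lies in the relative interior of $\{\nabla f=\nabla f(y)\}$. We use only this consequence. It is a local property, and locally $f$ agrees with a finite convex function on $\R^n$. So almost every point of $U$ lies in a good cell.

Let $\gamma$ be the standard Gaussian law conditioned on $U$, with density $\phi$. Let $\pi$ be the law of the cell under $\gamma$, and let $(\gamma_F)$ be the conditional laws. To prove \eqref{e:disint} we must show that $\gamma_F$ has density $J_F\phi$ on $F$, with $J_F$ as stated. This is clear for cells of dimension $0$. It is also clear for cells of dimension $n$, which are open and countably many. Fix a dimension $0<j<n$ and let $e=n-j$.

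\medskip\noindent
\textbf{Step 2: charts.} A chart consists of three things:
\begin{itemize}
\item a splitting $y=(s,x)\in\R^j\times\R^e$ of the coordinates;
\item a non-degenerate simplex $S\subset\R^j$ with rational vertices $s_0,\dots,s_j$;
\item a set $B$ from a fixed increasing sequence of compact convex subsets of $U$ whose interiors cover $U$.
\end{itemize}
A good $j$-dimensional cell $F$ \emph{belongs} to the chart if its affine hull is the graph of an affine map $x_F:\R^j\to\R^e$, and if the part of this graph above $S$ lies in $F\cap\operatorname{int}B$. There are countably many charts. Every point of every good $j$-dimensional cell $F$ lies above $\operatorname{int}S$ for some chart to which $F$ belongs. Belonging is a Borel condition on $\xi$, because $\xi\mapsto T(\xi)\cap B$ is compact-valued with closed graph.

Fix a chart to which some cell belongs. Define finite convex functions on $\R^e$ by
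\[
w_i(g):=\max\{\langle g,x\rangle-f(s_i,x):(s_i,x)\in B\},\qquad i=0,\dots,j .
\]
The subdifferential $\partial w_i(g)$ is the set of maximisers. Let $F$ belong to the chart, with label $\xi=(g',g)\in\R^j\times\R^e$. The maximisers are then the $x$ such that $(s_i,x)\in T(\xi)\cap B$. Since $T(\xi)$ lies in the graph of $x_F$, the only one is $x_F(s_i)$. So $w_i$ is differentiable at $g$, with $\nabla w_i(g)=x_F(s_i)$.

In particular $g$ determines $F$. We write $x_g$ for $x_F$, and $\Gamma$ for the set of all these $g$. It is Borel, as an injective continuous image of a Borel set.

\medskip\noindent
\textbf{Step 3: the volume of a section.} For $s\in S$, with barycentric coordinates $\beta(s)$, put $w^s:=\sum_i\beta_i(s)w_i$. Because $x_g$ is affine,
\[
\nabla w^s(g)=\sum_i\beta_i(s)\,x_g(s_i)=x_g(s)\qquad(g\in\Gamma).
\]
By Lemma~\ref{l:MA}$(i)$, for every Borel set $A\subset\Gamma$,
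\begin{equation}\label{e:section}
\mathrm{Leb}\{x_g(s):g\in A\}=\MA(w^s)(A)=\int_AP_g(s)\,\nu(\mathrm dg),
\end{equation}
where
\[
\nu:=\sum_{\mathbf i}\nu_{\mathbf i},\qquad P_g(s):=\sum_{\mathbf i}\beta(s)^{\mathbf i}\,\frac{\mathrm d\nu_{\mathbf i}}{\mathrm d\nu}(g).
\]
For $\nu$-almost every $g$, the coefficients of $P_g$ are non-negative and sum to one. So $P_g$ is a polynomial of degree at most $e$, positive on $\operatorname{int}S$.

Next, $w^s+w^{s'}=2w^{(s+s')/2}$. Lemma~\ref{l:MA}$(ii)$ therefore gives
\[
2\,P_g\big(\tfrac{s+s'}2\big)^{1/e}\ \ge\ P_g(s)^{1/e}+P_g(s')^{1/e}
\]
for $\nu$-almost every $g$ and all rational $s,s'\in S$. By continuity, $P_g^{1/e}$ is concave on $S$.

\medskip\noindent
\textbf{Step 4: gluing.} Distinct cells are disjoint, so $g\mapsto x_g(s)$ is injective on $\Gamma$ for each $s\in S$. Let $\mathcal X:=\{(s,x_g(s)):s\in S,\ g\in\Gamma\}$. By Fubini's theorem and \eqref{e:section},
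\[
\int_{\mathcal X}\chi\dd\gamma=\int_\Gamma\nu(\mathrm dg)\int_S(\chi\phi)(s,x_g(s))\,P_g(s)\dd s\qquad\text{for all Borel }\chi\geq0 .
\]
Disintegrations are unique. Hence, for $\pi$-almost every cell of the chart, the restriction of $\gamma_F$ to the part above $S$ is a non-negative multiple of $\phi P_g\dd s$.

Discard the exceptional cells of all the charts. For each remaining cell, $\phi^{-1}\gamma_F$ has a polynomial density in a neighbourhood of each point of $F$. These polynomials agree on overlaps and $F$ is connected. So they are all equal to one polynomial $J_F$, which is non-zero because $\gamma_F(F)=1$. Thus all the multiples above are positive. It follows that $J_F>0$ on $F$ and that $J_F^{1/e}$ is locally concave, hence concave.

\medskip\noindent
\textbf{Step 5: homogeneity.} If $U$ is a cone and $f$ is positively homogeneous, the cell of $y$ is a function of $\omega=y/\|y\|$. Under $\gamma$, the norm $\|y\|$ has the $\chi_n$ law and is independent of $\omega$. The same is then true under almost every $\gamma_F$. In polar coordinates on $\Span F$, this says that $\rho^{\dim F-1}J_F(\rho\omega)$ is proportional to $\rho^{n-1}$. So $J_F$ is homogeneous of degree $e$. \qed

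\section{Proof of Theorem~\ref{t:main}}\label{a:main}

By Lemma~\ref{l:cells}, a cell of $h$ is coded by the pair $(L,v)$. The space $L$ attached to $y$ is spanned by the compact set $\{x:\|x\|\le1,\ h(y+x)+h(y-x)=2h(y)\}$, which has closed graph in $y$. So the flag and the maxima are Borel functions of $y$, and regular conditional laws exist. Conditioning commutes with multiplication by a density. It is therefore enough to treat the standard Gaussian density $p$.

We argue by induction on $q$. The case $q=0$ holds with $\Delta_0=1$. Assume the claim for $q$, and fix a value of $\Phi_q$ for which it holds. If $N_q=\{0\}$, then $K=q$ and there is nothing to prove. Otherwise $z_q$ has a density on $N_q$. So $z_q\ne0$ and $K\geq q+1$ almost surely.

Write $y=y'+z$, with $y'\in\Span(u_1,\dots,u_q)$ and $z\in N_q$. On $C_q$ we have $z\in U_q$. Apply Proposition~\ref{p:cells} to $h_{q+1}$ on $U_q\subset N_q$. For Borel $\chi\geq0$,
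\[
\int_{V_q}\chi\,\Delta_q\,p\dd y=\int\pi(\mathrm dF)\int\mathrm dy'\int_F(\chi\Delta_qp)(y'+z)\,J_F(z)\dd z .
\]
By Lemma~\ref{l:chamber}$(ii)$, conditioning on $F_{q+1}$ is the same as conditioning on the cell $F=\Pi_qF_{q+1}$ of $z_q$. Moreover $\{y\in C_q:\Pi_qy\in F\}=C_{q+1}$. By Lemma~\ref{l:expansion}, the span of $F$ is
\[
\Pi_qL_{q+1}=\Pi_q(\R\eta_{q+1}\oplus N_{q+1})=\R u_{q+1}\oplus N_{q+1},
\]
which has codimension $d_{q+1}$ in $N_q$. Put $J_{q+1}:=J_F$. It has the stated properties by Proposition~\ref{p:cells}. The integral formula above shows that, given $\Phi_{q+1}$, the vector $Y$ has a density on $V_{q+1}$ proportional to
\[
\1_{C_{q+1}}(y)\,\Delta_q(y)\,J_{q+1}(\Pi_qy)\,p(y)=\Delta_{q+1}(y)\,p(y).
\]

This holds for almost every $F_{q+1}$, given almost every $\Phi_q$. The set of flags whose conditional law has this form is the projection of a Borel set of flags and polynomial coefficients. It is therefore universally measurable, and it has full measure. The induction is complete.

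For \eqref{e:law}, condition further on $z_q$. The $u_k$ are orthogonal to each other and to $N_q$, so the Gaussian density factorises. Each factor of \eqref{e:weyl} is log-concave on the convex set $C_q$. \qed

\section{Proof of Proposition~\ref{p:det}}\label{a:det}

\begin{lemma}\label{l:rank}
In Proposition~\ref{p:cells}, suppose that $f$ is $\mathcal C^2$ on an open set $O$, with a Hessian of constant rank $e$. For almost every $y\in O$, the cell $F$ of $y$ has direction $\ker\nabla^2f(y)$. Near $y$ in $F$, the inverse of $\nabla^2f$ on its range agrees with an affine map $A$, and $J_F\propto\det A$.
\end{lemma}

\begin{proof}
The cases $e=0$ and $e=n$ are trivial. Otherwise, near a point $y_0\in O$, use orthogonal coordinates $(s,x)$ with $s\in\ker\nabla^2f(y_0)$. The map $(s,x)\mapsto(s,\nabla_xf)$ is a $\mathcal C^1$ diffeomorphism from a neighbourhood of $y_0$ onto a product of balls. Write its inverse as $(s,g)\mapsto(s,x_g(s))$.

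Since $\nabla f$ has rank $e$, the vector $\nabla_sf(s,x_g(s))$ does not depend on $s$. So, in this neighbourhood, the level sets of $\nabla f$ are the graphs of the maps $x_g$. Level sets of $\nabla f$ are convex, hence each $x_g$ is affine. Its graph is an open piece of a cell, with direction $\ker\nabla^2f$.

It follows that $B_g(s):=\partial_gx_g(s)=(\nabla^2_{xx}f)^{-1}$ is affine in $s$. Also $\mathrm dy=\det B_g(s)\dd s\dd g$. So, for almost every $g$, we have $J_F\propto\det B_g$ on an open piece of $F$. Both sides are polynomials, so this holds on all of $F$.

Let $Q$ be the orthogonal projection from the $x$-space onto the range of $\nabla^2f$. It is invertible and constant along the graph, and $\nabla^2_{xx}f=Q^\top\nabla^2f\,Q$. So $A=QB_gQ^\top$ has the required properties.
\end{proof}

\noindent\textbf{Proof of $(i)$.} Fix $\Phi_{k-1}$. By Lemma~\ref{l:cells}, $h_k$ is definable. By cell decomposition \citep[Section~4]{DM96}, it is $\mathcal C^2$ with a Hessian of locally constant rank outside a closed definable set of lower dimension. That set is null, and $z_{k-1}$ has a density. So Lemma~\ref{l:rank} applies. The inverse Hessian of $h_k$ is positively homogeneous of degree one, so the affine map $A_k$ is linear.

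\medskip\noindent\textbf{Proof of $(ii)$.} Let $L$ be the space of fields with equal values and zero gradients at $t_1,\dots,t_k$. Let $F\subset L$ be the set of fields that are maximal exactly at these points, with non-degenerate Hessians. The set $F$ is convex and open in $L$, and $h$ is linear on it. So $F\subset F_k$.

If $h$ is affine on an open segment, all the fields of that segment have the same maximisers. So every element of $F_k$ is maximal exactly at $t_1,\dots,t_k$. Each of them is also a convex combination of $R_k$, with positive weight, and of another element of $F_k$. Its Hessians are therefore non-degenerate. Hence $F_k=F$ and $L_k=L$. The descriptions of $N_k$ and $\eta_k$ follow, and $d_k=d$ by linear independence.

Since $R_{k-1}(t_k)<\lambda_{k-1}$ and $R_k(t_k)=\lambda_k$, we have $\eta_{k-1}(t_k)<1$. This is also true for $k=1$, where $\eta_0=0$. Let $\mathcal O$ be a small closed neighbourhood of $t_k$ on which $\eta_{k-1}<1$. We claim that, for $z\in N_{k-1}$ near $z_{k-1}$,
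\begin{equation}\label{e:local}
h_k(z)=\max_{t\in\mathcal O}\langle z,\tilde\psi_t\rangle,\qquad\tilde\psi_t:=\frac{\Pi_{k-1}\psi_t}{1-\eta_{k-1}(t)} .
\end{equation}
This is clear for $k=1$. For $k\ge2$ and $\ell$ near $\lambda_k$, the field $\ell\eta_{k-1}+z$ is $\mathcal C^2$-close to $R_k$. It has value $\ell$ and zero gradient at $t_1,\dots,t_{k-1}$. So these points are non-degenerate local maxima, and the field is less than $\ell$ at all other points outside $\mathcal O$. It thus belongs to $F_{k-1}$ exactly when it is less than $\ell$ on $\mathcal O$. This proves \eqref{e:local}.

At $z=z_{k-1}$ the maximiser in \eqref{e:local} is $t_k$, and it is unique and non-degenerate. By the implicit function theorem, $h_k$ is $\mathcal C^2$ nearby and
\[
\nabla^2h_k(z)=D\tilde\psi\ \tilde H(z)^{-1}D\tilde\psi^\top .
\]
Here $\tilde H(z)$ is minus the Hessian of $t\mapsto\langle z,\tilde\psi_t\rangle$, and both $\tilde H$ and $D\tilde\psi$ are taken at the maximiser. The linear independence assumption makes $D\tilde\psi$ injective at $t_k$. So $\nabla^2h_k$ has constant rank $d$ nearby.

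Along the cell, write $z=\ell u_k+z'$ with $z'\in N_k$. The maximiser stays at $t_k$, so $D\tilde\psi$ is constant, and
\[
\tilde H(z)=\frac{-\nabla^2(\ell\eta_k+z')(t_k)}{1-\eta_{k-1}(t_k)} .
\]
Lemma~\ref{l:rank} gives $J_k\propto\det\tilde H$, as claimed. \qed

\section{Proof of Theorem~\ref{t:spikes}}\label{a:spikes}

Condition on $\hat y$, and let $Q_b$ denote the law \eqref{e:fit}.

\medskip\noindent
$(i)$ By Theorem~\ref{t:main}, under $Q_0$ the statistic $\mathbf P$ is the survival function of $h(\hat w)$ given the flag, evaluated at $h(\hat w)$. This function is continuous, so $\mathbf P$ is uniform under $Q_0$. Apply Lemma~\ref{l:tilt} and average over $\hat y$.

\medskip\noindent
$(ii)$ For $x\in\cN\setminus\{\mu\}$, let $\epsilon(x)\in[0,1]$ be the norm of the projection of $(x-\mu)/\|x-\mu\|$ onto $\mathcal L(x)$. Set $\epsilon(\mu):=0$. The function $\epsilon$ is definable. We claim that $\epsilon(x)\to0$ as $x\to\mu$.

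Suppose not. By curve selection and the monotonicity theorem \citep[Section~4]{DM96}, there is a definable $\mathcal C^1$ curve $x(\tau)$ in $\cN\setminus\{\mu\}$ that tends to $\mu$ as $\tau\downarrow0$, with $\epsilon(x(\tau))\ge c>0$. We may also assume that $x'(\tau)\neq0$ and that $x'/\|x'\|$ has a limit. By integration, $(x-\mu)/\|x-\mu\|$ has the same limit. For $w\in\mathcal V(x(\tau))$, the function $s\mapsto\|x(\tau)+w-x(s)\|^2$ is minimal at $s=\tau$. Hence $x'(\tau)\perp\mathcal L(x(\tau))$. This forces $\epsilon(x(\tau))\to0$, a contradiction.

Since $\mu\in\cN$, we have $\|\hat y-\mu\|\le2\sigma\|W\|$. So $\|b\|/(2\sigma)\le\|W\|\,\epsilon(\hat y)$. The right side tends to $0$ in mean, by dominated convergence.

\medskip\noindent
$(iii)$ Under $Q_0$, given the direction $\omega$ of $w$, the norm $\rho=\|w\|$ has a density proportional to
\[
\rho^{m-1}e^{-\rho^2/2\sigma^2}\cdot\1_{\mathcal V(\hat y)}(\rho\omega)\,\rho^{-d_0}J_0(\rho\omega).
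\]
The convex set $\mathcal V(\hat y)$ contains $0$, and $J_0^{1/d_0}$ is concave and non-negative on it. So the factor after the dot is non-increasing in $\rho$. Hence $\rho$ is stochastically smaller than $\sigma\chi_m$, given $\omega$. The flag is a function of $\omega$, and $h(w)\le\|w\|$. This gives $\mathbf P\le\overline F_m(h(\hat w)/\sigma)$.

Finally, by \eqref{A} there is $c>0$ with $h(\hat w)\ge c\|\hat w\|=c\dist(Y,\cN)$. When $\mu\notin\cN$, this tends to $c\dist(\mu,\cN)>0$ as $\sigma\to0$. \qed

\end{document}
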